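\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{A series test for weak supercyclicity of bilateral weighted shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shkarin has shown that a bilateral weighted shift on $\ell^p(\Z)$, $p\leq 2$, is weakly supercyclic if and only if all its powers are cyclic, and that it is then supercyclic. For $p>2$ he asked for a characterization of weak supercyclicity, and he conjectured that it does not follow from the cyclicity of all powers. We obtain the characterization for all symmetric monotone weights $\omega$: the shift on $\ell^p(\omega)$ is weakly supercyclic exactly when $\sum n^{-1/2}\omega(n)^{-1/(2s)}=\infty$, where $s=\frac{(p-1)(p-2)}{p(3p-4)}$. On $c_0(\omega)$ the same test holds with $s=1/3$. For $p<\infty$ we also determine when all powers of such a shift are cyclic. The two thresholds differ, which proves Shkarin's conjecture for every $2<p\leq\infty$.
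\end{abstract}

\maketitle

\section{Introduction}

An isometry of an infinite-dimensional Banach space is never supercyclic, but it may have a weakly dense projective orbit. Sanders \cite{San05} found this behaviour for the bilateral shift on $c_0(\Z)$, and Shkarin \cite{Shk07} proved that the shift on $\ell^p(\Z)$ has it precisely when $p>2$. For $p\leq2$ no choice of weights produces anything of the kind; see \cite{Shk07}, \cite{Shk07b}, and also \cite{MoSh07} for $p<2$.

\begin{theorem*}[Shkarin's dichotomy]
Let $T$ be a bilateral weighted shift on $\ell^p(\Z)$, $1\leq p\leq 2$. Then either $T$ is supercyclic, or else $T$ is not weakly supercyclic and none of the operators $T^r$, $r\geq2$, is cyclic.
\end{theorem*}

Since Salas \cite{Sal99} has characterized the supercyclic shifts, this settles the case $p\leq 2$. For $p>2$, Shkarin left two problems. The first is to characterize weak supercyclicity in terms of the weights \cite[Section 6]{Shk07}. The second is \cite[Problem 4.3]{Shk07b}, where $p=\infty$ stands for $c_0(\Z)$:
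\begin{quote}
Given $2<p\leq\infty$, is there a bilateral weighted shift on $\ell^p(\Z)$ that is not weakly supercyclic although all its powers are cyclic?
\end{quote}
He conjectured that there is. Recall that all powers of a weakly supercyclic operator are cyclic.

We prove this conjecture, and we solve the first problem for symmetric monotone weights. For arbitrary weights we obtain a necessary condition and, in the invertible case, a sufficient one; a characterization in that generality remains open.

The results are easiest to describe for the shift on $\ell^p(\omega)$ with $\omega(n)=(1+|n|)^\sigma$, $\sigma\geq0$. Shkarin's results give weak supercyclicity for $\sigma=0$ and exclude it for $\sigma>\frac12-\frac1p$. His sufficient condition \cite[Proposition 3.4]{Shk07} covers no $\sigma>0$, and to our knowledge the whole range in between was undecided. We show that the threshold lies strictly inside this range, at
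\begin{equation}\label{eq-s}
s=\frac{(p-1)(p-2)}{p(3p-4)}\quad (2<p<\infty),\qquad s=\frac13\quad(p=\infty).
\end{equation}

The exponent balances two effects. Suppose that the $a$-th iterate of $x$, divided by $x_a$, is to approximate $e_0$ weakly. The coordinate $x_0$ reappears, magnified, at the position $-a$. A functional can detect this unless there are many such times $a$. But any other such time $b$ leaves a trace at the position $b-a$, and a functional can detect these traces if there are too many times. Differences of visiting times are exploited in this way in \cite{Shk07} and in the zero-one laws of Chan and Seceleanu \cite{ChSe12} and of Bonilla, Cardeccia, Grosse-Erdmann and Muro \cite{BCGM}. Here we measure both effects up to constant factors.

Section \ref{s-obs} contains the necessary condition (Theorem \ref{t-nec}) and Section \ref{s-con} the sufficient one (Theorem \ref{t-suf}). In Section \ref{s-sym} we deduce the characterization (Theorem \ref{t-main}), study the powers of the shift (Theorem \ref{t-pow}) and prove the conjecture (Corollary \ref{c-conj}).

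\subsection*{Notation}
All spaces are complex, $\N=\{1,2,\ldots\}$, and $2<p\leq\infty$. We write
\[
\frac1q=1-\frac1p,\qquad \beta=1-\frac2p=\frac1q-\frac1p .
\]
Then $1\leq q<2$ and $q\beta=2-q$, and the number $s$ of \eqref{eq-s} satisfies
\[
\frac1s=q+\frac2\beta,\qquad s<\frac\beta2,\qquad sq=\frac{2-q}{4-q}\leq\frac13.
\]

A \emph{weight} is a function $\omega:\Z\to(0,\infty)$ with $\sup_n\omega(n-1)/\omega(n)<\infty$. The space $X=\ell^p(\omega)$ consists of the sequences $x$ with $(x_n\omega(n))_n\in\ell^p(\Z)$; for $p=\infty$ we use $c_0(\Z)$ instead. Its norm is $\|\cdot\|$, while $\|\cdot\|_p$ is the unweighted norm. A functional $f\in X^*$ is identified with the sequence $f_n=f(e_n)$, so that $\|f\|^q=\sum|f_n|^q\omega(n)^{-q}$. We put $\check x=\sum x_ne_{-n}$. The constants hidden in $\lesssim$ may depend on $p$, on the weights and on the fixed data of a proof, but never on the dyadic scales involved.

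\subsection*{Dynamical notions and conjugacy}
An operator $T$ is \emph{cyclic} if some orbit has a dense linear span. It is \emph{weakly supercyclic} if some projective orbit $\{\lambda T^nx:\lambda\in\C,\ n\geq0\}$ is weakly dense; see \cite[Chapter 10]{BaMa09}.

We always work with the shift $Be_n=e_{n-1}$ on $X=\ell^p(\omega)$. Nothing is lost by this: the weighted shift $e_n\mapsto w_ne_{n-1}$ on $\ell^p(\Z)$ is conjugate to $B$ when $|w_n|=\omega(n-1)/\omega(n)$, see \cite[Section 4.1]{GrPe11}. We call $\omega$ \emph{symmetric monotone} if $\omega(-n)=\omega(n)\leq\omega(n+1)$ for all $n\geq0$. In that case $B$ is invertible.

\subsection*{Dyadic parameters}
For $j\geq0$ let $N_j=2^j$ and $I_j=[N_j,2N_j)\cap\Z$. To a number $\gamma_j>0$ we attach
\begin{equation}\label{eq-par}
\omega_j=\Big(\frac{N_j}{\gamma_j^2}\Big)^{s},\qquad c_j=\omega_j^{-1/\beta},\qquad M_j=\frac{\gamma_j}{c_j^2},\qquad \delta_j=\frac{M_j}{N_j}.
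\end{equation}
The relations between the exponents give
\begin{equation}\label{eq-id}
\delta_j=\frac1{\gamma_j\omega_j^q}=N_j^{-sq}\gamma_j^{2sq-1},\qquad
c_j\omega_jM_j^{1/p}=\gamma_j^{1/p},\qquad c_jM_j^{1/q}=\delta_j^{-1/q}.
\end{equation}
In both directions of the proof, $M_j$ is the critical number of visiting times in $I_j$.

\section{An obstruction to weak supercyclicity}\label{s-obs}

Plank theorems and Gaussian functionals are established tools for showing that a set is not weakly dense; see \cite{Kad04}, \cite{Shk07}, \cite{MoSh07}. We need both at once. Two sparse Gaussian functionals will exclude most points of the orbit, and a plank argument will exclude the others.

We use Ball's complex plank theorem \cite{Bal01} in the following form: if $u_1,\ldots,u_n$ are non-zero vectors in a complex Hilbert space, then there is some $z$ with $\|z\|^2\leq\sum\|u_k\|^{-2}$ and $|\langle u_k,z\rangle|\geq1$ for all $k$. By weak compactness this extends to infinite sequences with $\sum\|u_k\|^{-2}<\infty$.

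For $x\in X$ we write $A(x)=\{a\in\N:x_a\neq0\}$ and $y^a=B^ax/x_a$, $a\in A(x)$.

\begin{lemma}\label{l-plank}
Let $x\in X$ with $x_0=1$, and let $W\subset A(x)$ satisfy
\[
\sum_{a\in W}\Big(\frac{|x_a|}{\omega(-a)}\Big)^q<\infty .
\]
Then there is some $f\in X^*$ with $f(e_0)=0$ and $|f(y^a)|\geq1$ for all $a\in W$.
\end{lemma}

\begin{proof}
Let $t_a=|x_a|/\omega(-a)$ and $Dy=\big(t_a^{1-q/2}\omega(-a)y_{-a}\big)_{a\in W}$. By H\"older's inequality, $\|Dy\|_2^2\leq(\sum_W t_a^q)^\beta\|y\|^2$, so that $D:X\to\ell^2(W)$ is bounded. The coordinate of $y^a$ at $-a$ is $1/x_a$, whence $\|Dy^a\|_2\geq t_a^{-q/2}$. Thus $\sum_W\|Dy^a\|_2^{-2}<\infty$. With $z$ given by Ball's theorem, take $f=\langle D\,\cdot\,,z\rangle$.
\end{proof}

\begin{theorem}\label{t-nec}
Let $\omega$ be a weight with $\omega(n)\geq v(|n|)$ for all $n\in\Z$, where $v$ is positive and non-decreasing. If
\[
\sum_{n\geq1}n^{-1/2}v(n)^{-1/(2s)}<\infty,
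\]
then $B$ is not weakly supercyclic on $\ell^p(\omega)$.
\end{theorem}

\begin{proof}
Suppose that $x$ has a weakly dense projective orbit. Since $B$ has dense range, so has every $B^ax$. We may therefore assume that $x_0=1$, and $\{\lambda B^ax:\lambda\in\C,\ a\geq1\}$ is weakly dense.

It suffices to find a finite set $F\subset X^*$ of functionals vanishing at $e_0$ such that
\begin{equation}\label{eq-F}
\max_{f\in F}|f(y^a)|\geq1\quad\text{for all }a\in A(x).
\end{equation}
Indeed, the set $\{y:|y_0|>\frac12,\ |f(y)|<\frac12\text{ for }f\in F\}$ is then a weak neighbourhood of $e_0$ that contains no vector $\lambda B^ax$ with $a\geq1$.

\emph{Step 1: the parameters.} By monotonicity, the numbers $g_j=N_j^{1/2}v(N_j)^{-1/(2s)}$ are summable. Let $\tau_j=\|x1_{I_j}\|$ and
\[
\gamma_j=\sum_{i\geq0}(g_i+\tau_i^p)\,2^{-|i-j|/2},
\]
where the term $\tau_i^p$ is omitted if $p=\infty$. Then $\sum\gamma_j<\infty$, $\gamma_i\leq2^{|i-j|/2}\gamma_j$ and $\tau_j\lesssim\gamma_j^{1/p}$. We use the notation \eqref{eq-par}. Since $\gamma_j\geq g_j$, we have $\omega(n)\geq\omega_j$ for $|n|\geq N_j$. For $i\leq j$,
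\[
N_i\omega_i^{-q}=N_i^{1-sq}\gamma_i^{2sq}\leq2^{-(1-2sq)(j-i)}N_j\omega_j^{-q}.
\]
As $2sq<1$, it follows with \eqref{eq-id} that
\begin{equation}\label{eq-cost}
\sum_{0<|n|<N_j}\omega(n)^{-q}\lesssim N_j\omega_j^{-q}=\gamma_jM_j .
\end{equation}
Moreover $M_j=N_j^{1-sq}\gamma_j^{2sq-1}\to\infty$. Fix $j_0$ such that $M_j\geq1$ for $j\geq j_0$.

\emph{Step 2: two random functionals.} For $j\geq j_0$ and $0<|n|<N_j$ let $\xi_{j,n}$ be independent $\{0,1\}$-valued variables with mean $1/M_j$. Let $S$ be the set of those $n$ for which some $\xi_{j,n}$ equals $1$. With independent standard complex Gaussian variables $Z_n,Z_n'$, also independent of the $\xi_{j,n}$, we put
\[
f_n=1_S(n)Z_n,\qquad f_n'=1_S(n)Z_n'.
\]
By \eqref{eq-cost}, $\E\sum_{n\in S}\omega(n)^{-q}\lesssim\sum\gamma_j<\infty$. Hence, almost surely, $f$ and $f'$ belong to $X^*$. They vanish at $e_0$. Let
\[
W=\{a\in A(x):|f(y^a)|<1\text{ and }|f'(y^a)|<1\}.
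\]

Fix $j\geq j_0$, and list $A(x)\cap I_j$ as $a_1,a_2,\ldots$ in such a way that $|x_{a_1}|\geq|x_{a_2}|\geq\ldots$. Let $a=a_k$. Conditionally on the $\xi_{i,n}$, the variables $f(y^a)$ and $f'(y^a)$ are independent centred complex Gaussians with variance
\[
\sum_{n\in S}\Big|\frac{x_{a+n}}{x_a}\Big|^2\geq H:=\sum_{l<k}\xi_{j,\,a_l-a_k}.
\]
A centred complex Gaussian of variance $V$ lies in the unit disk with probability at most $1/V$, and $H$ is binomial with parameters $k-1$ and $1/M_j$. Therefore
\[
\PP(a_k\in W)\leq\E\min(1,H^{-2})\leq\E\frac6{(H+1)(H+2)}\leq\frac{6M_j^2}{k^2}.
\]

\emph{Step 3: the remaining times.} We have $\omega(-a_k)\geq\omega_j$ and $k^{1/p}\omega_j|x_{a_k}|\leq\tau_j\lesssim\gamma_j^{1/p}$. Since $q/p=q-1\in[0,1)$, we obtain
\begin{align*}
\E\sum_{a\in W\cap I_j}\Big(\frac{|x_a|}{\omega(-a)}\Big)^q
&\lesssim\gamma_j^{q-1}\omega_j^{-2q}\sum_{k\geq1}k^{1-q}\min\Big(1,\frac{M_j^2}{k^2}\Big)\\
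&\lesssim\gamma_j^{q-1}\omega_j^{-2q}M_j^{2-q}=\gamma_j,
\end{align*}
because $(M_j/\gamma_j)^{2-q}=\omega_j^{2q}$. These bounds are summable, so $W$ almost surely satisfies the hypothesis of Lemma \ref{l-plank}. The functional given by the lemma, together with $f$ and $f'$, yields \eqref{eq-F}.
\end{proof}

\section{A construction of weakly supercyclic vectors}\label{s-con}

The aim of this section is the following converse.

\begin{theorem}\label{t-suf}
Let $\omega$ be a weight such that $B$ is invertible on $\ell^p(\omega)$ and $\omega(n)\leq v(|n|)$ for all $n\in\Z$, where $v$ is non-decreasing. If
\[
\sum_{n\geq1}n^{-1/2}v(n)^{-1/(2s)}=\infty,
\]
then the weakly supercyclic vectors of $B$ form a residual set.
\end{theorem}

\subsection{A finite criterion}
Shkarin \cite{Shk07} controls the errors of approximation by making their supports essentially disjoint. We allow overlaps and only require the errors to be weakly small on average. For a real sequence $x\neq0$ with finite support in $\N$ let
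\[
\Gamma(x)=\sum_ax_a^2,\qquad \Delta(x)=\sup_{|\theta_a|\leq1}\Big\|\sum_{a\neq b}\theta_ax_ax_be_{b-a}\Big\|.
\]

\begin{proposition}\label{p-crit}
Let $B$ be invertible on $X$. If $(\|x\|\,\|\check x\|+\Delta(x))/\Gamma(x)$ takes arbitrarily small values, then the weakly supercyclic vectors of $B$ form a residual set.
\end{proposition}

\begin{proof}
Let $y$ have finite support and let $k\in\N$. We denote by $U(y,k)$ the set of all $z\in X$ for which there are a finitely supported probability vector $(\mu_a)_{a\in\N}$ and scalars $\lambda_a$ with
\begin{equation}\label{eq-U}
\sup_{\|f\|\leq1}\sum_a\mu_a|f(\lambda_aB^az-y)|<\frac1k .
\end{equation}
This set is open. If $z\in U(y,k)$ and $f_1,\ldots,f_r$ have norm at most $1$, then $\sum_i|f_i(\lambda_aB^az-y)|<r/k$ for some $a$. Hence, for $z\in\bigcap_kU(y,k)$, the vector $y$ lies in the weak closure of the projective orbit of $z$. Letting $y$ run through a countable dense set, we see that it suffices to show that $U(y,k)$ is dense.

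Let $u$ have finite support and let $\eta,\eps>0$. There are polynomials $P,Q$ in $B$ and $B^{-1}$ with $Pe_0=y$ and $Qe_0=u$. Choose $x$ with $\Gamma(x)=1$ and $\|x\|\|\check x\|+\Delta(x)<\eps$, and set
\[
t=\frac\eta{\|x\|},\qquad z=u+tPx,\qquad \mu_a=x_a^2,\qquad\lambda_a=\frac1{tx_a}\quad(x_a\neq0).
\]
Then $\|z-u\|\leq\eta\|P\|$ and
\[
x_a(\lambda_aB^az-y)=t^{-1}Qe_{-a}+P\sum_{b\neq a}x_be_{b-a}.
\]
Thus the supremum in \eqref{eq-U} is at most
\[
t^{-1}\|Q\|\|\check x\|+\|P\|\Delta(x)\leq\eps\big(\|Q\|/\eta+\|P\|\big),
\]
which is less than $1/k$ if $\eps$ is small enough.
\end{proof}

\subsection{Convolution with a sparse random sequence}
From now on the $\eps_b$ are independent random signs, and the $\xi_b$ are independent $\{0,1\}$-valued variables that are independent of the signs. We write $\|\cdot\|_{L^r}$ for the norms of random variables. Rosenthal's inequality \cite{Ros70} states that, for independent centred variables $Y_i$ and $r\geq2$,
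\[
\E\Big|\sum Y_i\Big|^r\leq C_r\Big(\Big(\sum\E Y_i^2\Big)^{r/2}+\sum\E|Y_i|^r\Big).
\]
We also use that a binomial variable $m$ with mean $\mu$ satisfies $\E m^r\leq C_r(\mu+\mu^r)$ for $r\geq1$.

It is essential that the next estimate loses no logarithmic factor. The interpolation in its second case follows the idea of Tomas \cite{Tom75}.

\begin{lemma}\label{l-conv}
Let $2<p<\infty$, and let $I,I'$ be intervals of $N$ integers. Let $\zeta=\sum_{b\in I'}\xi_b\eps_be_b$, where $\E\xi_b=\delta\in(0,1]$, and
\[
G=\sup_{\theta\in[-1,1]^I}\Big\|\sum_{a\in I}\theta_aB^a\zeta\Big\|_p .
\]
Then $\|G\|_{L^p}\lesssim(\delta N^2)^{1/p}(\delta N+N^{3/5})^\beta$, with a constant that depends only on $p$.
\end{lemma}

\begin{proof}
Let $(Lf)_a=\sum_nf_n\zeta_{a+n}$. By duality, $G$ is the supremum of $\sum_{a\in I}|(Lf)_a|$ over real $f$ with $\|f\|_q\leq1$. Put
\[
m=\sum_b\xi_b,\qquad\mu=\E m=\delta N,\qquad S=\sup_t\Big|\sum_b\zeta_be^{ibt}\Big|,
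\]
and fix $k=\max(p,40/\beta)$. Nikolskii's inequality bounds $S$ by a constant times $N^{1/k}$ times the $L^k$-norm of the same trigonometric polynomial. Khintchine's inequality therefore gives, for the expectation over the signs,
\begin{equation}\label{eq-S}
\E_\eps S^k\lesssim Nm^{k/2}.
\end{equation}

\emph{Case 1: $\mu\leq N^{11/20}$.} The operator $L$ has norm $m$ on $\ell^1$ and norm $S$ on $\ell^2$. By the Riesz--Thorin theorem its norm on $\ell^q$ is at most $m^\beta S^{2/p}$, so that $G^p\leq Nm^{p-2}S^2$. By \eqref{eq-S}, and since $2/k\leq(p-2)/20$,
\[
\E G^p\lesssim N^{1+2/k}\,\E m^{p-1}\lesssim N^{1+2/k}\mu(1+\mu)^{p-2}\lesssim N\mu\,N^{3(p-2)/5}.
\]
This implies the assertion.

\emph{Case 2: $\mu>N^{11/20}$.} Now $\delta^2N\geq N^{1/10}$. Let $\rho(l)=\sum_b\zeta_b\zeta_{b+l}$ for $l\neq0$, $\rho(0)=0$, and $R=\max|\rho|$. Convolution with $\rho$ has norm $R$ from $\ell^1$ to $\ell^\infty$. Its symbol is $|\sum\zeta_be^{ibt}|^2-m$, so it has norm at most $S^2$ on $\ell^2$. By interpolation, for real $f$,
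\[
\|Lf\|_2^2=m\|f\|_2^2+\sum_{n,n'}\rho(n-n')f_nf_{n'}\leq m\|f\|_2^2+R^\beta S^{4/p}\|f\|_q^2 .
\]
If $\|f\|_q\leq1$, write $f=f'+f''$, where $f'$ consists of the entries of modulus greater than $\delta^{1/q}$. Then $\|f'\|_1\leq\delta^{-1/p}$ and $\|f''\|_2^2\leq\delta^\beta$. Estimating $Lf'$ in $\ell^1$ and $Lf''$ in $\ell^2$ we get
\begin{equation}\label{eq-G}
G\leq m\delta^{-1/p}+(Nm\delta^\beta)^{1/2}+N^{1/2}R^{\beta/2}S^{2/p}.
\end{equation}
As $\mu\geq1$, the first two terms have $L^p$-norm $\lesssim N\delta^{1/q}$.

For $l\neq0$, split the sum $\rho(l)$ according to the parity of $\lfloor b/|l|\rfloor$. Each part is a sum of independent symmetric $\{0,\pm1\}$-valued variables of total variance at most $\delta^2N$. Since $\delta^2N\geq1$, Rosenthal's inequality gives $\E|\rho(l)|^k\lesssim(\delta^2N)^{k/2}$. Fewer than $2N$ values of $l$ occur. With \eqref{eq-S} we thus have
\[
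\|R\|_{L^k}\lesssim N^{1/k}(\delta^2N)^{1/2},\qquad\|S\|_{L^k}\lesssim N^{1/k}(\delta N)^{1/2}.
\]
Since $\beta/2+2/p<1$ and $k\geq p$, H\"older's inequality bounds the $L^p$-norm of the last term in \eqref{eq-G} by a constant times
\[
N^{1/2+1/k}(\delta^2N)^{\beta/4}(\delta N)^{1/p}=N\delta^{1/q}\cdot N^{1/k}(\delta^2N)^{-\beta/4}\leq N\delta^{1/q}.
\]
It remains to note that $N\delta^{1/q}=(\delta N^2)^{1/p}(\delta N)^\beta$.
\end{proof}

\subsection{Proof of Theorem \ref{t-suf}}
We verify the hypothesis of Proposition \ref{p-crit} with a random vector.

\smallskip
\emph{Step 1: choice of scales.} Let $\gamma_j=\min\big(1,N_j^{1/2}v(2N_j)^{-1/(2s)}\big)$. By monotonicity, $\sum\gamma_j=\infty$. With the notation \eqref{eq-par} we have
\begin{equation}\label{eq-basic}
\omega(n)\leq\omega_j\ \text{ for }|n|\leq2N_j,\qquad\omega_j\geq N_j^s,\qquad c_j\leq1,\qquad M_j\geq N_j^{2/3}.
\end{equation}
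Fix $0<\eta<sq$ such that $s(1+2\eta)<\beta/2$, and let
\[
J_\infty=\{j\geq0:\gamma_i\leq2^{\eta|i-j|}\gamma_j\text{ for all }i\geq0\}.
\]
For given $i$, an index $j$ that maximizes $\gamma_j2^{-\eta|i-j|}$ belongs to $J_\infty$ and satisfies $\gamma_i\leq\gamma_j2^{-\eta|i-j|}$. Hence $\sum_{j\in J_\infty}\gamma_j=\infty$. For $i\leq j$ in $J_\infty$, \eqref{eq-par} and \eqref{eq-id} give
\begin{equation}\label{eq-geo}
\frac{\omega_i}{\omega_j}\leq2^{-s(1-2\eta)(j-i)},\qquad\frac{\delta_j}{\delta_i}\leq2^{-(sq-\eta)(j-i)},\qquad\gamma_j\geq\gamma_0N_j^{-\eta}.
\end{equation}
In particular $\delta_j\to0$ along $J_\infty$. We can thus choose finite sets $J\subset J_\infty$, with $\delta_j\leq1$ on $J$, for which both $\min J$ and $\Gamma_0:=\sum_{j\in J}\gamma_j$ are as large as we please. Below, all scales belong to $J$, and no constant depends on $J$.

\smallskip
\emph{Step 2: the random vector.} Let $\E\xi_a=\delta_j$ for $a\in I_j$, and put
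\[
\zeta_j=\sum_{a\in I_j}\xi_a\eps_ae_a,\qquad x=\sum_{j\in J}c_j\zeta_j .
\]
The variable $\Gamma(x)$ has mean $\sum c_j^2M_j=\Gamma_0$ and variance at most $\sum c_j^4M_j\leq\Gamma_0$. So $\Gamma(x)\geq\Gamma_0/2$ with probability at least $1-4/\Gamma_0$. By \eqref{eq-id} and \eqref{eq-basic}, both $\E\|x\|^p$ and $\E\|\check x\|^p$ are at most $\Gamma_0$ if $p<\infty$, while $\|x\|,\|\check x\|\leq1$ if $p=\infty$. We claim that
\begin{equation}\label{eq-claim}
\Delta(x)\lesssim\Gamma_0^{1/p}\quad\text{with probability at least }1/2.
\end{equation}
Granting this, Markov's inequality provides, for large $\Gamma_0$, an outcome with
\[
\frac{\|x\|\|\check x\|+\Delta(x)}{\Gamma(x)}\lesssim\Gamma_0^{2/p-1}.
\]
Since $p>2$, this proves the theorem. We establish \eqref{eq-claim} in Steps 3--5 for $p<\infty$, and in Step 6 for $p=\infty$.

\smallskip
\emph{Step 3: decoupling and symmetrization.} Let $K$ be the set of real sequences in the unit ball of $X^*$. For real, finitely supported $u$ and $z$ let
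\[
\Phi(u,z)=\sup_{\theta_a\in[-1,1]}\Big\|\sum_a\theta_au_aB^az\Big\|=\sup_{f\in K}\sum_a|u_a|\,|f(B^az)| .
\]
This is increasing in each $|u_a|$ and convex in $z$. We apply the usual decoupling argument. Let $\Lambda$ be a uniformly distributed random subset of $\bigcup_JI_j$, independent of $x$. For $a\neq b$, the event $\{a\in\Lambda,\ b\notin\Lambda\}$ has probability $1/4$. Splitting $\theta$ into its real and imaginary parts we get
\[
\Delta(x)\leq8\,\E_\Lambda\Phi(x1_\Lambda,x1_{\Lambda^c}).
\]
Let $x'$ be an independent copy of $x$. For fixed $\Lambda$ we may replace $x1_\Lambda$ by $x'1_\Lambda$ without changing the distribution. Monotonicity and Jensen's inequality, with $\E x=0$, then give $\E\Delta(x)\leq8\,\E\Phi(x',x)$.

Now fix $x$, and let $d_a=\E|x'_a|$, so that $d_a=c_j\delta_j$ on $I_j$. Symmetrization and the contraction principle \cite[Lemma 6.3, Theorem 4.12]{LeTa91}, applied to the function $|\cdot|$, yield
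\[
\E_{x'}\sup_{f\in K}\sum_a(|x'_a|-d_a)|f(B^ax)|\lesssim\E_{x'}\sup_{f\in K}\Big|\sum_ax'_af(B^ax)\Big| .
\]
Altogether,
\begin{equation}\label{eq-two}
\E\Delta(x)\lesssim\E\Big\|\sum_ax'_aB^ax\Big\|+\E\Phi(d,x).
\end{equation}

\smallskip
\emph{Step 4: the first term.} The $n$-th coordinate of $\sum x_a'B^ax$ is $\sum_ax'_ax_{a+n}$, a sum of independent centred variables. By Rosenthal's inequality,
\[
\E\Big\|\sum_ax'_aB^ax\Big\|^p\lesssim\sum_n\omega(n)^pV_n^{p/2}+\sum_{a,b}\omega(b-a)^p\,\E|x_a|^p\,\E|x_b|^p,
\]
where $V_n=\sum_a\E x_a^2\,\E x_{a+n}^2$. By \eqref{eq-basic} and \eqref{eq-id}, the last double sum is at most
\[
2\sum_{i\leq h}\omega_h^p(c_h^pM_h)(c_i^pM_i)=2\sum_h\gamma_h\sum_{i\leq h}\gamma_i\omega_i^{-p}\lesssim\Gamma_0 .
\]
On $I_j$ we have $\E x_a^2=\gamma_j/N_j\leq1/N_j$. A pair of scales with maximum $h$ therefore contributes at most $1/N_h$ to $V_n$, and it contributes nothing if $|n|\geq2N_h$. There are at most $2h+1$ such pairs. Hence $V_n^{1/2}\leq\sum_{h:\,2N_h>|n|}((2h+1)/N_h)^{1/2}$, and
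\[
\Big(\sum_n\omega(n)^pV_n^{p/2}\Big)^{1/p}\lesssim\sum_h(2h+1)^{1/2}\,\omega_hN_h^{-\beta/2}\lesssim1,
\]
because $\omega_h\lesssim N_h^{s(1+2\eta)}$ by \eqref{eq-geo}. So the first term in \eqref{eq-two} is $\lesssim\Gamma_0^{1/p}$.

\smallskip
\emph{Step 5: the second term.} If $z^{(h)}$ is supported in $[-2N_h,2N_h]$ for each $h\in J$, then
\begin{equation}\label{eq-hardy}
\Big\|\sum_hz^{(h)}\Big\|^p\lesssim\sum_h\big(\omega_h\|z^{(h)}\|_p\big)^p .
\end{equation}
Indeed, consider the set of those $n$ for which $l$ is the least element of $J$ with $|n|\leq2N_l$. The restriction of $\sum z^{(h)}$ to this set has norm at most $\sum_{h\geq l}(\omega_l/\omega_h)\,\omega_h\|z^{(h)}\|_p$. Now use \eqref{eq-geo} and Young's convolution inequality.

Let
\[
G_{ji}=\sup_{\theta\in[-1,1]^{I_j}}\Big\|\sum_{a\in I_j}\theta_aB^a\zeta_i\Big\|_p,\qquad T_{ji}=\omega_{\max(i,j)}\,c_j\delta_jc_i\,\|G_{ji}\|_{L^p}.
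\]
By \eqref{eq-hardy} and Minkowski's inequality,
\begin{equation}\label{eq-T}
\E\Phi(d,x)^p\lesssim\sum_h\Big(\sum_{\max(i,j)=h}T_{ji}\Big)^p .
\end{equation}
Put $k=\min(i,j)$, and cut the longer of $I_i,I_j$ into intervals of $N_k$ integers. This splits $\sum\theta_aB^a\zeta_i$ into $N_iN_j/N_k^2$ vectors, and each integer lies in the support of at most two of them. Lemma \ref{l-conv} applies to each piece and gives
\[
\|G_{ji}\|_{L^p}\lesssim(M_iN_j)^{1/p}\big(\delta_iN_k+N_k^{3/5}\big)^\beta .
\]
We now use \eqref{eq-id} and $M_k\geq N_k^{2/3}$. If $i\leq j$, then
\[
T_{ji}\lesssim\big(\omega_jc_jM_j^{1/p}\big)\,\delta_j^{1/q}\,\big(c_iM_i^{1/q}\big)=\gamma_j^{1/p}\Big(\frac{\delta_j}{\delta_i}\Big)^{1/q}.
\]
If $i>j$, then
\[
T_{ji}\lesssim\big(\omega_ic_iM_i^{1/p}\big)\big(c_j\delta_j^{1/q}M_j^{1/q}\big)\Big(\frac{\delta_i}{\delta_j}+\frac{N_j^{3/5}}{M_j}\Big)^\beta\leq\gamma_i^{1/p}\Big(\frac{\delta_i}{\delta_j}+N_j^{-1/15}\Big)^\beta .
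\]
By \eqref{eq-geo}, the inner sum in \eqref{eq-T} is $\lesssim\gamma_h^{1/p}$, so that $\E\Phi(d,x)^p\lesssim\Gamma_0$. Thus $\E\Delta(x)\lesssim\Gamma_0^{1/p}$, and \eqref{eq-claim} follows for $p<\infty$.

\smallskip
\emph{Step 6: the case $p=\infty$.} Here $s=1/3$ and $\eta<1/4$, and we have
\[
c_j=\omega_j^{-1}\leq N_j^{-1/3},\qquad c_jM_j=\delta_j^{-1},\qquad\delta_j\lesssim N_j^{-1/4}.
\]
For $k\leq h$ and $n\neq0$ let $r_{hk}(n)$ be the number of $a\in I_h$ with $a+n\in I_k$ and $\xi_a=\xi_{a+n}=1$. It vanishes unless $|n|<2N_h$. Splitting by parity as in Lemma \ref{l-conv}, we write it as $Y_1+Y_2$, where each $Y_i$ is a sum of independent $\{0,1\}$-valued variables with $\E Y_i\leq\lambda:=\delta_hM_k$. For $t=e^2\lambda+15N_k^{1/6}$, Chernoff's bound gives
\[
\PP(Y_i\geq t)\leq(e\lambda/t)^t\leq\min(e^{-1},\lambda)^t .
\]
If $N_k^{1/6}\geq\log N_h$, this is at most $N_h^{-15}$. Otherwise $\lambda\leq\delta_h(\log N_h)^6\leq N_h^{-1/5}$, provided that $\min J$ is large, and the bound is at most $N_h^{-3}$. For each $h$ there are at most $4(h+1)N_h$ pairs $(k,n)$. So, if $\min J$ is large, then with probability at least $1/2$ we have $r_{hk}(n)\lesssim\delta_hM_k+N_k^{1/6}$ for all $h,k,n$ simultaneously. In that event, for every $n\neq0$,
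\begin{align*}
\omega(n)\sum_a|x_ax_{a+n}|&\leq\omega(n)\sum_hc_h\sum_{k\leq h}c_k\big(r_{hk}(n)+r_{hk}(-n)\big)\\
&\lesssim\sum_{h:\,2N_h>|n|}\frac{\omega(n)}{\omega_h}\sum_{k\leq h}\Big(\frac{\delta_h}{\delta_k}+N_k^{-1/6}\Big)\lesssim1
\end{align*}
by \eqref{eq-basic} and \eqref{eq-geo}. Hence $\Delta(x)\lesssim1$, which is \eqref{eq-claim}. \qed

\section{Symmetric monotone weights}\label{s-sym}

For a symmetric monotone weight we may take $v=\omega$ in Theorems \ref{t-nec} and \ref{t-suf}, which gives our main result.

\begin{theorem}\label{t-main}
Let $2<p\leq\infty$, let $s$ be given by \eqref{eq-s}, and let $\omega$ be a symmetric monotone weight. The following are equivalent for the shift $B$ on $\ell^p(\omega)$:
\begin{enumerate}
\item[\rm(i)] $B$ is weakly supercyclic;
\item[\rm(ii)] $B$ has a residual set of weakly supercyclic vectors;
\item[\rm(iii)] $\sum_{n\geq1}n^{-1/2}\omega(n)^{-1/(2s)}=\infty$.
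\end{enumerate}
\end{theorem}

The cyclicity of the powers is governed by a different series. The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) below are due to Shkarin.

\begin{theorem}\label{t-pow}
Let $2<p<\infty$, and let $\omega$ be a symmetric monotone weight. The following are equivalent for the shift $B$ on $\ell^p(\omega)$:
\begin{enumerate}
\item[\rm(i)] $B^r$ is cyclic for every $r\geq1$;
\item[\rm(ii)] $B\oplus B$ is cyclic;
\item[\rm(iii)] $\sum_{n\geq1}\omega(n)^{-2p/(p-2)}=\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
For any weight, $B\oplus B$ is cyclic if $B^2$ is, and $B\oplus B$ is not cyclic if $\sum_{n\geq1}(\omega(n)\omega(-n))^{-p/(p-2)}<\infty$; see \cite[Corollaries 2.5 and 2.7]{Shk07b}. It remains to deduce (i) from (iii).

Fix $r\geq1$. Put $b_n=\omega(n)^{-1/\beta}$, so that $b_n^p\omega(n)^p=b_n^2$, and (iii) says that $\sum b_n^2=\infty$. Let $A=r\N\cap[1,N]$ and
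\[
x=\sum_{a\in A}\eps_ab_ae_a,\qquad\Gamma=\sum_{a\in A}b_a^2,\qquad E=\sum_{a\neq a'}x_ax_{a'}e_{a'-a}.
\]
Then $\|x\|=\|\check x\|=\Gamma^{1/p}$, and $\Gamma\to\infty$ as $N\to\infty$ because $(b_n)_{n\geq1}$ is non-increasing. The vector $E$ is supported in $A\cup(-A)$, with $E_{\pm n}=\sum_ax_ax_{a+n}$ for $n\in A$. For fixed $n$ the products $\eps_a\eps_{a+n}$ are independent signs, and $b_{a+n}\leq b_n$. By Khintchine's inequality, $\E|E_n|^p\lesssim b_n^p\Gamma^{p/2}$, and therefore $\E\|E\|^p\lesssim\Gamma^{1+p/2}$. We fix signs with $\|E\|\lesssim\Gamma^{1/2+1/p}$.

Let $y=Pe_0$ and $u=Qe_0$, where $P,Q$ are polynomials in $B$ and $B^{-1}$, and let $\eta>0$. Put
\[
t=\eta\Gamma^{-1/p},\qquad z=u+tPx,\qquad R=\frac1{t\Gamma}\sum_{a\in A}x_aB^a .
\]
Then $R$ is a polynomial in $B^r$, $\|z-u\|\leq\eta\|P\|$, and
\[
\|Rz-y\|=\Big\|\frac{Q\check x}{t\Gamma}+\frac{PE}\Gamma\Big\|\lesssim\frac{\|Q\|}\eta\,\Gamma^{-\beta}+\|P\|\,\Gamma^{-\beta/2}\to0
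\]
as $N\to\infty$. So, for each non-empty open set $V$, the open set of those $z$ whose $B^r$-orbit has a linear span meeting $V$ is dense. By Baire's theorem $B^r$ is cyclic.
\end{proof}

Comparing the two series we arrive at an affirmative answer to \cite[Problem 4.3]{Shk07b}.

\begin{corollary}\label{c-conj}
Let $2<p\leq\infty$ and $\omega(n)=(1+|n|)^\sigma$, $\sigma\geq0$.

\emph{(a)} The shift $B$ is weakly supercyclic on $\ell^p(\omega)$ if and only if $\sigma\leq s$.

\emph{(b)} If $s<\sigma<\frac12-\frac1p$, then all powers of $B$ are cyclic but $B$ is not weakly supercyclic. This interval is non-empty for every $p$. For $p<\infty$ its right endpoint may be included.
\end{corollary}

\begin{proof}
Part (a) is Theorem \ref{t-main}, and $s<\beta/2=\frac12-\frac1p$. For $p<\infty$, Theorem \ref{t-pow} shows that all powers are cyclic exactly when $\sigma\leq\frac12-\frac1p$. If $p=\infty$ and $\sigma<\frac12$, choose a finite $p'$ with $\sigma\leq\frac12-\frac1{p'}$. The inclusion of $\ell^{p'}(\omega)$ in the weighted $c_0$-space is continuous, has dense range and commutes with $B$, so it preserves cyclic vectors of $B^r$.
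\end{proof}

For instance, the threshold is $3/16$ on $\ell^4$, and the exponent $\sigma=1/5$ gives a shift on $\ell^4(\Z)$ as conjectured by Shkarin. On $c_0(\Z)$ one may take $\sigma=2/5$.

\begin{remark}
The sufficient condition in \cite[Proposition 3.4]{Shk07} uses times $r_n$ with $r_{n+2}-r_{n+1}-r_n\to\infty$, which grow at least exponentially. Let $\omega(n)=(1+|n|)^\sigma$ with $\sigma>0$, and let $x\neq0$. After applying a multiple of a power of $B$ we have $x_0=1$. Since $x$ is bounded, Lemma \ref{l-plank} applies to $W=A(x)\cap\{r_n:n\geq0\}$, so the vectors $\lambda B^{r_n}x$ are not weakly dense. By Corollary \ref{c-conj}(a), no condition based on such times can be necessary for weak supercyclicity.
\end{remark}

For irregular weights, our upper and lower bounds $v$ may be far apart, and the additive structure of the set on which $\omega$ is small comes into play. We do not know the answer to the following.

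\begin{question}
Let $B$ be invertible and weakly supercyclic on $\ell^p(\omega)$, $2<p\leq\infty$. Are there, for every $\eps>0$, sequences $u,x$ with finite support in $\N$ such that $\sum|u_ax_a|=1$ and
\[
\|x\|\,\|\check u\|+\sup_{|\theta_a|\leq1}\Big\|\sum_{a\neq b}\theta_au_ax_be_{b-a}\Big\|<\eps\ ?
\]
\end{question}

\end{document}
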